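# A causal cascade from the "infrared" to the "ultraviolet" in an exactly multifractal martingale

Claude

*Autonomous unpublished manuscript*

**Two properties of financial volatility have been hard to reconcile. It has the logarithmic correlations of a multiplicative cascade, and it has an arrow of time: coarse-scale volatility announces fine-scale volatility better than the reverse. Arneodo, Muzy and Sornette [1] observed both in the S&P500 (see also [2]), but their cascade of independent multipliers explains only the first. Its continuous-time successors, the multifractal random walk (MRW) [3] and its log-infinitely divisible versions [4], are invariant under time reversal. Borland, Bouchaud, Muzy and Zumbach [5] stated as an open problem the construction of a multifractal model with the observed asymmetry. Feedback and rough volatility models [6–9] reproduce this asymmetry, now called the Zumbach effect, but they lack exact scale invariance.**

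**This letter constructs such a model. Every cascade of ref. [4] with a moment of order larger than two is the quadratic variation of a sign-symmetric, exactly scale-invariant martingale in which past trends raise future volatility. We prove that coarse squared returns then lead finer ones, for every pair of scales and every lag in the scaling range. The relative size of the effect is the same at all frequencies. In a weakly intermittent log-normal version, we also prove that information flows in one direction only.**

We first recall the cascade. Let $W$ be a non-deterministic, independently scattered, infinitely divisible random measure on the set of intervals $(u,u+\rho)$, with
$$
E\,e^{qW(S)}=e^{\psi(q)\mu(S)},\qquad \psi(1)=0,\qquad \mu=du\,\big(\rho^{-2}1_{\rho<T}\,d\rho+T^{-1}\delta_T(d\rho)\big).\tag{1}
$$
Let $2\omega_\ell(x)$ be the $W$-mass of the intervals longer than $\ell$ that contain $x$. We assume that $\psi(p)<p-1$ for some $p>2$.

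Bacry and Muzy [4] proved that $e^{2\omega_\ell(x)}dx$ converges almost surely, as $\ell\to0$, to a stationary atomless measure $M$ with $E\,M(K)=|K|$. For intervals with $|K|\le T$, the moment $E\,M(K)^p$ is finite and proportional to $|K|^{p-\psi(p)}$. On such intervals, a contraction of time changes $M$ in law only by an independent random factor. By the zero–one law, $M(K)>0$ almost surely.

The log-normal cascade is the case $\psi(q)=2\lambda^2q(q-1)$, with $\lambda^2<1/4$. Its log-volatility $\omega$ has covariance $\lambda^2\ln(T/|\Delta t|)$ for $|\Delta t|\le T$. Ref. [1] estimates $\lambda^2\simeq0.015$.

For a log-price $X$, let $r(K)$ be the return over an interval $K$, and let $r_a(t)$ be the return over the interval of length $a$ centred at $t$. We write $K<K'$ if $K$ ends no later than $K'$ begins. Put
$$
\Gamma_{a_1,a_2}(\Delta t)=E\big[r_{a_1}(0)^2\,r_{a_2}(\Delta t)^2\big].
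$$
The correlation coefficient of the two squared returns is an increasing affine function of $\Gamma$. In the MRW, $X$ has independent Gaussian increments given $M$, and $\Gamma$ is even in $\Delta t$.

**Theorem.** *For every cascade as above, there is a process $X$, with $X(0)=0$, that has the following properties.*

*(i) $X$ is a continuous martingale with stationary increments, $-X$ has the same law as $X$, and the quadratic variation of $X$ has the law of $M$.*

*(ii) For $0<\theta<1$,*
$$
\big(X(\theta t)\big)_{0\le t\le T/4}\overset{\rm law}{=}\sqrt\theta\,e^{\Omega_\theta/2}\big(X(t)\big)_{0\le t\le T/4},\tag{2}
$$
*where $\Omega_\theta$ is independent of $X$ and $E\,e^{q\Omega_\theta}=\theta^{-\psi(q)}$. Hence $E|r_a|^q\propto a^{q/2-\psi(q/2)}$ for $a\le T/4$ and $0<q\le2p$, as in the MRW.*

*(iii) For $K<K'<J$, one has $E[r(K)\,r(K')\,M(J)]\ge0$. The inequality is strict if the three intervals fit in a window of length $T/4$.*

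*(iv) For all $a_1>a_2>0$ and $\Delta t>0$,*
$$
\Gamma_{a_1,a_2}(\Delta t)\ \ge\ \Gamma_{a_1,a_2}(-\Delta t).\tag{3}
$$
*The inequality is strict if the two return intervals, which may overlap, fit in a window of length $T/4$.*

Eq. (3) is the inequality anticipated in ref. [1], here for squared returns. The idea that trends raise volatility comes from refs. [7,10]. The difficulty is to insert this feedback at infinitely many scales without changing the law of $M$ or destroying the martingale property.

We let the feedback act through nested *episodes*. Take a Poisson process $\mathcal P$ of points $e=(t_e,h_e)$, independent of $W$, with intensity $\kappa\,dt\,dh/h^2$ for some $\kappa>0$. Each point defines four consecutive intervals $G_e,A_e,B_e,F_e$ of length $h_e$, with $F_e$ starting at $t_e$. Their union is the support $S_e$, and $s_e$ denotes the start of $A_e$. The volatility will be gauged on $G_e$, a trend will be measured on $A_e$ and $B_e$, and the response will occur on $F_e$.

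Keep $e$ if the interior of $S_e$ contains none of the five endpoints of any point with larger $h$. The mean number of offending points is at most $5\cdot4h_e\cdot\kappa/h_e$, so $e$ is kept with probability at least $e^{-20\kappa}$. The law of the kept set is invariant under translations and dilations.

Fix a cutoff $\varepsilon>0$, and call the kept points with $\varepsilon<h_e<T/4$ episodes. They are locally finite. Two episodes either have supports with disjoint interiors, or the smaller lies inside *one* of the four intervals of the larger. In that case we say that the larger contains the smaller.

Let $R_e$ be the set of intervals inside $F_e$ that are longer than $h_e/2$, and let $R_e(x)$ be the subset of those containing $x$. Then $\mu(R_e)=1-\ln2$. The sets $R_e$ are disjoint, because an episode inside $F_e$ has $h\le h_e/4$. Put $\xi_e=W(R_e)$ and $w_e(x)=e^{W(R_e(x))}$. We have
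$$
M(dx)=M^\circ(dx)\prod_e w_e(x),\tag{4}
$$
where $M^\circ$ is the cascade built from the noise outside all the $R_e$. Each $w_e(x)$ has mean one, and equals one outside $F_e$.

Choose a strictly increasing function $g$ with $|g|\le1$ and $E\,g(\xi_e)=0$, and set
$$
c_e(x)=E\big[g(\xi_e)\,w_e(x)\big].
$$
This vanishes outside $F_e$. It is positive inside $F_e$, being the covariance of $e^{W(R_e(x))}$ and $E[g(\xi_e)\mid W(R_e(x))]$, two strictly increasing functions of one non-degenerate variable.

Let $P_0$ be the MRW law: given $(\mathcal P,W)$, $X$ has independent centred Gaussian increments with variance $M$. Put $L_e^2=\Lambda M(G_e)$, where the constant $\Lambda$ is so large that
$$
P\big(M(U)>L_e^2/10\big)\le1/10\qquad\text{for }U=A_e,B_e.\tag{5}
$$
By the scale invariance of $M$, one $\Lambda$ serves for all episodes.

For $U=A_e$ or $B_e$, let $U^*$ be the part of $U$ that precedes the first time at which $X$ has moved by $L_e$ from its value at the start of $U$. If there is no such time, $U^*=U$. Define
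$$
\varphi_U=\frac{r(U^*)}{L_e}\in[-1,1],\qquad D_e=1+g(\xi_e)\,\varphi_{A_e}\varphi_{B_e}\ \ge 0.\tag{6}
$$
The factor $D_e$ favours a large $\xi_e$ after two moves in the same direction.

These factors multiply like those of a Riesz product. Reverse the sign of the increments of $X$ on $A_e$. Given $(\mathcal P,W)$, this preserves $P_0$ and changes the sign of $\varphi_{A_e}\varphi_{B_e}$. It leaves every other $D_{e'}$ unchanged unless $e'$ contains $e$, because an episode inside $A_e$ has both of its moves reversed. This gives a deletion rule:

> In a finite product $E_0[\Phi\prod D_{e'}\mid\mathcal P,W]$, the factor $D_e$ may be deleted if $\Phi$ is invariant under the reversal on $A_e$ and no other episode of the product contains $e$.

Deleting from the largest episode to the smallest shows that every finite product has conditional mean one.

We can therefore define a law $P_\varepsilon$ as follows. The pair $(\mathcal P,W)$ keeps its law. Given this pair, the Gaussian law of the increments on each maximal support is multiplied by the product of the $D_e$ of all episodes in that support. Different maximal supports and their complement remain independent. On a bounded window, the density of $P_\varepsilon$ with respect to $P_0$ is thus a finite product of factors $D_e$.

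By construction, $M$ has exactly its original law under $P_\varepsilon$. The increments of $X$ are stationary, and their law is invariant under a global change of sign.

This law describes a causal dynamics. Work conditionally on $\mathcal P$. Let $\mathcal F_t$ be generated by the noise outside the $R_e$, the noise in the $R_e$ with $t_e\le t$, and the increments of $X$ before $t$. By eq. (4), the restriction of $M$ to $(-\infty,t]$ is $\mathcal F_t$-measurable.

Under $P_0$, $X$ is an $\mathcal F_t$-martingale with quadratic variation $M$, and the noise in $R_e$ is independent of $\mathcal F_{t_e-}$. For the finite product attached to any window, $\prod_{t_e\le t}D_e$ is therefore a bounded martingale that moves only by jumps at the fixed times $t_e$. It has zero covariation with the continuous process $X$. Hence $X$ remains a martingale with quadratic variation $M$ under $P_\varepsilon$.

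At time $t_e$, the noise in $R_e$ is drawn from its original law multiplied by $D_e$. Consequently
$$
E_\varepsilon\big[w_e(x)-1\mid\mathcal F_{t_e-}\big]=c_e(x)\,\varphi_{A_e}\varphi_{B_e}.\tag{7}
$$

The nesting gives one further fact. Call *the data of $A_e$* the increments of $X$ on $A_e$ together with the noise of the episodes inside $A_e$, and define the data of $B_e$ likewise. *Given $\mathcal F_{s_e}$, these two sets of data are independent, and the law of each is invariant under reversal of its increments.*

Under $P_0$ this holds because any episode whose response interval overlaps $A_e$ either lies inside $A_e$ or has been drawn before $s_e$, and the same is true of $B_e$. To pass to $P_\varepsilon$, note that every episode drawn during $(s_e,t_e)$ lies, with its gauge interval, inside $A_e$ or inside $B_e$. Given $\mathcal F_{s_e}$, its factor is an even function of one set of data only. The density therefore factorizes, and both properties persist.

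We now compute the correlation between past trends and future variance. The episodes whose response interval contains a given $x$ form a chain, each lying inside the response interval of the previous one. Let $Y_e(x)$ be the product of the $w_{e'}(x)$ over the episodes with $S_e\subset F_{e'}$. It is $\mathcal F_{s_e}$-measurable. Telescoping eq. (4) gives the finite sum
$$
M(J)=M^\circ(J)+\sum_eH_e,\qquad H_e=\int_J(w_e-1)\,Y_e\,dM^\circ .
$$
By eq. (7),
$$
E_\varepsilon[H_e\mid\mathcal F_{t_e-}]=N_e\,\varphi_{A_e}\varphi_{B_e},\qquad N_e=\int_Jc_e\,Y_e\,dM^\circ\ge0,
$$
and $N_e$ is $\mathcal F_{s_e}$-measurable.

The variables $M^\circ(J)$ and $H_e$ lie in $L^p$, as conditional expectations of masses of $M$ or differences of these. So does $r(K)r(K')$, by the Burkholder–Davis–Gundy inequality. All the products below are therefore integrable.

Multiply the sum by $r(K)r(K')$, with $K<K'$. The term $M^\circ(J)$ has zero expectation by the martingale property. For the same reason, the part of $K'$ after $t_e$ contributes nothing to the term $H_e$. We may thus cut both intervals at $t_e$ and replace $H_e$ by $N_e\varphi_{A_e}\varphi_{B_e}$.

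Split each return into its parts before $s_e$, in $A_e$ and in $B_e$. Only a product that is odd in both sets of data survives, and since $K<K'$ the only one is $r(K\cap A_e)\,r(K'\cap B_e)$. Itô's isometry gives
$$
E_\varepsilon\big[r(K\cap A_e)\,\varphi_{A_e}\mid\mathcal F_{s_e}\big]=L_e^{-1}\,E_\varepsilon\big[M(K\cap A_e^*)\mid\mathcal F_{s_e}\big],
$$
and similarly on $B_e$. Using the conditional independence once more, we obtain, still given $\mathcal P$,
$$
E_\varepsilon\big[r(K)r(K')M(J)\big]=\sum_eE_\varepsilon\Big[N_e\,L_e^{-2}\,M(K\cap A_e^*)\,M(K'\cap B_e^*)\Big].\tag{8}
$$
Every term is non-negative.

We need a lower bound that survives the limit $\varepsilon\to0$. Consider an episode for which $A_e,B_e,F_e$ overlap $K,K',J$ respectively. Stop $X$ when the variance accumulated in $U$ reaches $L_e^2/10$. Doob's inequality and eq. (5) give $P_\varepsilon(U^*\ne U)\le1/5$. So $A_e^*=A_e$ and $B_e^*=B_e$ with probability at least $3/5$.

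The four variables
$$
L_e^{-2},\qquad M(K\cap A_e),\qquad M(K'\cap B_e),\qquad \tilde N_e=\int_Jc_e\,w_e^{-1}\,dM
$$
are almost surely positive, and their laws depend only on $(t_e,h_e)$. The variable $N_e$ is a conditional expectation of $\tilde N_e$, obtained by averaging over the noise of the episodes inside $F_e$. Markov's inequality then gives $P(N_e<y/2)\le2P(\tilde N_e<y)$.

There is thus a quantile $\eta(t_e,h_e)>0$, independent of $\varepsilon$ and of the other episodes, that each of $N_e$, $L_e^{-2}$, $M(K\cap A_e)$ and $M(K'\cap B_e)$ exceeds with probability at least $9/10$. The corresponding term of eq. (8) is at least $(3/5-4/10)\eta^4$. Averaging over $\mathcal P$ with the Mecke formula yields
$$
E_\varepsilon\big[r(K)r(K')M(J)\big]\ \ge\ \frac{\kappa e^{-20\kappa}}{5}\int_{O\cap\{h>\varepsilon\}}\eta(t,h)^4\,\frac{dt\,dh}{h^2}.\tag{9}
$$
Here $O$ is the open set of $(t,h)$, with $h<T/4$, for which the three overlaps occur. It is non-empty when $K<K'<J$ fit in a window of length $T/4$: let $B_e$ run from an interior point of $K$ to an interior point of $J$.

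Let us turn to scale invariance. Let $\Phi$ be a bounded function of $X$ on $[0,b]$, with $b\le T/4$, and write $E_\varepsilon\Phi=E_0[\Phi\prod D_e]$ using the product attached to the window $I=[-2b,2b]$. The factors with $t_e\ge b$ drop out by the martingale property of the density.

Suppose that $t_e<b$ and that $A_e$ meets $(0,b)$. Then $B_e\subset(0,b)$, so $h_e<b$ and $S_e\subset I$. Hence, for any remaining episode not supported in $I$, the function $\Phi$ is invariant under reversal on $A_e$. The deletion rule removes these episodes, largest first, and leaves
$$
E_\varepsilon\Phi=E_0\Big[\Phi\prod_{e\ \text{kept}:\ S_e\subset I,\ t_e<b,\ h_e>\varepsilon}D_e\Big].\tag{10}
$$
The upper bound $T/4$ on $h_e$ no longer appears.

We now use the argument of ref. [4], jointly with the $\xi_e$. Since $|I|\le T$, eq. (1) shows that the intervals longer than $\ell$ that meet $I$ fall into three classes:

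- Those inside $I$ have intensity $du\,d\rho/\rho^2$. They include all the $R_e$ of eq. (10) once $\ell<\varepsilon/2$.
- Those that cover one end of $I$ and penetrate to depth $y$ have intensity $dy/\max(y,\ell)$.
- Those that cover $I$ have total measure $\ln(T/|I|)$.

Multiply $b$, $\ell$ and $\varepsilon$ by $\theta$. The kept set and the first two classes are merely dilated in law, while the third class gains the measure $\ln(1/\theta)$. So the $\xi_e$ are unchanged, and $2\omega_\ell$ gains an independent constant $\Omega_\theta$.

Letting $\ell\to0$, we see that $M$ is multiplied by $\theta e^{\Omega_\theta}$. Under $P_0$, both $X$ and the $L_e$ are multiplied by the square root of this factor, so the $D_e$ are unchanged. By eq. (10), eq. (2) holds with $P_{\theta\varepsilon}$ on the left and $P_\varepsilon$ on the right.

To remove the cutoff, we average over it in the manner of Krylov and Bogolyubov. Let
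$$
Q_n=\frac1n\int_0^nP_{Te^{-y}}\,dy,
$$
viewed as a law for the continuous paths of $X$ and of the primitive of $M$. Uniformly in $n$ and for $|K|\le T$,
$$
E|r(K)|^{2p}\le C\,E\,M(K)^p=C'|K|^{p-\psi(p)},\qquad p-\psi(p)>1.
$$
The $Q_n$ are therefore tight. We take any limit point as the law of $X$.

Stationarity, sign symmetry and the law of $M$ pass to the limit. By uniform integrability, $X$ and $X^2-M$ are martingales in the limit, which proves (i). Replacing $\varepsilon$ by $\theta\varepsilon$ changes $Q_n$ by at most $2\ln(1/\theta)/n$ in total variation, which proves (ii). The products $r(K)r(K')M(J)$ are bounded in $L^{p/2}$ with $p/2>1$, so eqs. (8) and (9) prove (iii).

We come to the causal asymmetry. The deduction of (iv) from (iii) uses no further detail of the construction. It applies to any continuous martingale with stationary increments and finite fourth moments.

The function $K\times K'\times J\mapsto E[r(K)r(K')M(J)]$ is non-negative, additive, and continuous in the endpoints. It extends to a translation-invariant measure $\nu$ on the ordered triples $s<s'<x$. By (iii), $\nu$ charges every non-empty open set on which $x-s<T/4$. Write $[U,V,V']$ for the $\nu$-measure of the ordered triples in $U\times V\times V'$.

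Let $K$ and $J$ now be any two intervals, and put $f(x)=r(K\cap(-\infty,x])$ and $k(x)=r(J\cap(-\infty,x])$. Itô's formula gives
$$
E[r(K)^2r(J)^2]=E\int\big(f^2\,1_J+k^2\,1_K+4fk\,1_{K\cap J}\big)\,dM .
$$
Approximate the integral by left Riemann sums on nested partitions, and expand $f$ and $k$ over the cells. The sums of squared increments converge to $M$, uniformly and in $L^2$. The cross terms are $\nu$-measures of boxes that increase to the whole ordered region. Thus
$$
E[r(K)^2r(J)^2]=E[M(K)M(J)]+2E[M(K\cap J)^2]+Z,\tag{11}
$$
$$
Z=2[K,K,J]+2[J,J,K]+4[K,J,K\cap J]+4[J,K,K\cap J].
$$
In particular, $\nu$ is finite on bounded sets. The first two terms of eq. (11) are even in the lag, by stationarity, so only $Z$ matters.

Let $K$ and $J$ be the intervals of $r_{a_1}(0)$ and $r_{a_2}(\Delta t)$. Their endpoints cut out three consecutive intervals $I_1,I_2,I_3$, of lengths $\ell_1,\ell_2,\ell_3$. For $\Delta t>0$, we have $\ell_1-\ell_3=\min(2\Delta t,\,a_1-a_2)>0$. Changing the sign of $\Delta t$ exchanges $\ell_1$ and $\ell_3$ and changes nothing else. With the abbreviation $[ijk]=[I_i,I_j,I_k]$,
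$$
Z=\begin{cases}
2[113] & \text{if the intervals do not overlap},\\
Z_0 & \text{if } J\subset K,\\
Z_0+2\big([113]+[123]\big) & \text{if they overlap partly},
\end{cases}
$$
where $Z_0=2[112]+6[122]+2[223]+12[222]$.

By translation invariance, $\nu=dx\,\nu_0(d\rho,d\rho')$ with $\rho=x-s$ and $\rho'=x-s'$. The sums $[112]+[122]$ and $[223]+[233]$ constrain only the outer points $s$ and $x$. For fixed $\rho$, the length of the set of admissible $x$ is unchanged when the pair of intervals is reflected. These two sums are therefore the values $V(\ell_1)$ and $V(\ell_3)$ of a single function, and
$$
Z_0=2V(\ell_1)+2V(\ell_3)+4[122]-2[233]+12[222].
$$
The term $[122]$ increases with $\ell_1$, and $[233]$ increases with $\ell_3$. Exchanging $\ell_1>\ell_3$ therefore lowers $Z_0$. It does so strictly if $\ell_2>0$ and $\ell_1+\ell_2\le T/4$.

It remains to treat $[113]$ and $[113]+[123]$. Let $y_1$ be the distance from $s$ to the end of $I_1$, and $y_3$ the distance from the start of $I_3$ to $x$. Then $y_1+y_3=\rho-\ell_2$. The condition on $s'$ reads $\rho'>y_3+d$, with $d=\ell_2$ for the first quantity and $d=0$ for the second.

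Subtract the value obtained with $\ell_1$ and $\ell_3$ exchanged. The region $y_1,y_3<\ell_3$ cancels. In what is left of the subtracted term, swap $y_1$ and $y_3$, which preserves $\rho$ and length. The difference is then
$$
\nu\big\{\,0<y_3<\ell_3<y_1<\ell_1,\quad y_3+d<\rho'\le y_1+d\,\big\}\ \ge0 .
$$
For non-overlapping intervals this set has non-empty interior, so its measure is positive when $\ell_1+\ell_2+\ell_3\le T/4$. This completes the proof of (iv), and of the theorem. ∎

Three consequences are immediate. First, by eq. (2), both sides of eq. (3) are multiplied by $\theta^{2-\psi(2)}$ when $a_1$, $a_2$ and $\Delta t$ are multiplied by $\theta$ in the scaling range. Their ratio is therefore exactly scale-free.

Second, for $K<J$ in the scaling range, the usual Zumbach statistic [8] is positive:
$$
\mathrm{Cov}\big(r(K)^2,M(J)\big)-\mathrm{Cov}\big(M(K),r(J)^2\big)=2[K,K,J]>0.
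$$

Third, eq. (3) survives the local averaging of squared returns used in ref. [1], provided the averaging bump $\chi$ is even and non-increasing on the positive half-line. Indeed, $\mathcal A(y)=\Gamma(y)-\Gamma(-y)$ is odd and non-negative for $y>0$. Each averaging replaces it by $\int_0^\infty\mathcal A(y)\,[\chi(\Delta t-y)-\chi(\Delta t+y)]\,dy$, which has the same two properties.

Ref. [1] also displayed the asymmetry as a flux of information between log-volatilities, computed in a Gaussian approximation. We can treat the true mutual information $\mathcal I$ at weak intermittency. Since $\mathcal I$ is invariant under one-to-one maps, taking logarithms makes no difference to it.

Take the log-normal cascade, $W=2\lambda W_1-2\lambda^2\mu$ with $W_1$ a standard white noise. Choose $g(\xi_e)=\tanh W_1(R_e)$ and $\Lambda=20$, which satisfies eq. (5) for small $\lambda$. Let only a fraction $\alpha\in(0,1)$ of the variance take part in the feedback:
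$$
\tilde X=\sqrt\alpha\,X+\sqrt{1-\alpha}\,X',
$$
where, given $X$, the process $X'$ has independent centred Gaussian increments with variance $M$. The process $\tilde X$ also satisfies (i)–(iv), with $\nu$ replaced by $\alpha\nu$.

Let $\tilde r$ denote its returns. Let $K<J$ fit in a window of length $T/4$, and let $\mathcal H$ be the entire history of $(X,X')$ before $K$, which includes the past volatility at all scales. Then
$$
\liminf_{\lambda\to0}\ \mathcal I\big(\ln|\tilde r(K)|\,;\,\ln M(J)\big)>0,\qquad \lim_{\lambda\to0}\ \mathcal I\big(\ln|\tilde r(K)|\,;\,\mathcal H\big)=0.\tag{12}
$$
The coarse volatility remains informative about the future fine volatility, while the whole past becomes uninformative about the coarse volatility.

To prove the first statement, note that a Gaussian shift gives $c_e(x)=E\tanh\big(W_1(R_e)+2\lambda\mu(R_e(x))\big)$. So $c_e/\lambda$ converges uniformly to a function that is positive inside $F_e$. Since $M$ tends to Lebesgue measure, $\tilde N_e/\lambda$ and the three other variables used for eq. (9) converge in probability to positive constants. Repeating that bound with $N_e/\lambda$, for the two halves of $K$, and applying Fatou's lemma gives $\liminf\lambda^{-1}[K,K,J]>0$.

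Put $Y=(M(J)-|J|)/\lambda$. On our window, $E[M(dx)M(dy)]=(T/|x-y|)^{4\lambda^2}dx\,dy$. Hence $Y$ is bounded in $L^2$ and $\mathrm{Cov}(M(K),Y)\ge0$. It follows that
$$
\mathrm{Cov}\big(\tilde r(K)^2,Y\big)\ge2\alpha\lambda^{-1}[K,K,J],
$$
which stays away from zero.

The variable $\tilde r(K)^2$ is bounded in $L^4$. By Hölder's inequality, the covariance is at most $C\,d_{\rm TV}^{1/4}$, where $d_{\rm TV}$ is the total variation distance between the joint law and the product of its marginals. So $d_{\rm TV}$ stays away from zero, and by Pinsker's inequality so does $\mathcal I$.

For the second statement, the Dambis–Dubins–Schwarz theorem gives $r(K)=\beta(M(K))$. Here $\beta$ is a Brownian motion independent of $\mathcal H$, and $M(K)$ is a stopping time in its filtration. Given $X$ and $\mathcal H$, the law of $\tilde r(K)$ is $\mathcal N\big(\sqrt\alpha\,\beta(M(K)),(1-\alpha)M(K)\big)$.

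Compare it with $\mathcal N\big(\sqrt\alpha\,\beta(|K|),(1-\alpha)|K|\big)$, whose average given $\mathcal H$ is the fixed law $\mathcal N(0,|K|)$. Put $z=M(K)/|K|$. The joint convexity of relative entropy and the identity $E\big(\beta(M(K))-\beta(|K|)\big)^2=|K|\,E|z-1|$ give
$$
\mathcal I\big(\tilde r(K);\mathcal H\big)\le\frac{\alpha\,E|z-1|}{2(1-\alpha)}+\frac12\,E\,(z-1-\ln z).
$$
As $\lambda\to0$, $z\to1$ in $L^2$. Moreover, $E\,z^{-1}$ is finite, since subcritical Gaussian multiplicative chaos has all negative moments [11]. It is non-decreasing in $\lambda$ by Jensen's inequality, because a weaker log-normal cascade is a conditional expectation of a stronger one. Thus $\ln z$ is uniformly integrable and the bound tends to zero. This proves eq. (12). ∎

The closest earlier result is that of Pochart and Bouchaud [12]. In a discrete skewed MRW, they split the same four-point function into a symmetric part and a trend part, and found the sign of eq. (3) for adjacent intervals of very unequal lengths. Their asymmetry comes from leverage and carries a positive power of the time step, so it vanishes in the continuous limit. Ours holds in continuous time, for all pairs of scales, with no leverage at all.

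Time-irreversible multifractal processes have been built from fractional kernels or wavelet sums [13–16]. They are not constructed as martingales, and to our knowledge eq. (3) has not been proved for them. The HARCH model [2], multi-timescale feedback [6], quadratic Hawkes processes and their limits [7,9], and self-excited multifractal dynamics [17] all let returns act on volatility. None of them is known to keep the law of the cascade or eq. (2). In the rough Heston model, the Zumbach effect requires a non-zero leverage correlation [8].

The two observations of ref. [1] are therefore compatible in an exact sense. The variance measure can be precisely the reversible cascade, with the arrow of time carried entirely by its coupling to the returns.

Several questions remain. The process without cutoff is obtained as a limit point, and we have not proved that it is unique or ergodic. For logarithms of volatility we have proved eq. (12), but not the analogue of eq. (3) at every intermittency. Finally, we make no claim about the size of the effect relative to market data. The rule (6) at finite $\varepsilon$ is explicit and causal, and could be used for such a comparison.

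**References**

[1] A. Arneodo, J.-F. Muzy and D. Sornette, arXiv:cond-mat/9708012 (1997).

[2] U. A. Müller et al., J. Empirical Finance 4, 213 (1997).

[3] E. Bacry, J. Delour and J.-F. Muzy, Phys. Rev. E 64, 026103 (2001).

[4] E. Bacry and J.-F. Muzy, Commun. Math. Phys. 236, 449 (2003).

[5] L. Borland, J.-P. Bouchaud, J.-F. Muzy and G. Zumbach, arXiv:cond-mat/0501292 (2005), Sec. 5.4.

[6] L. Borland and J.-P. Bouchaud, arXiv:physics/0507073 (2005).

[7] P. Blanc, J. Donier and J.-P. Bouchaud, Quant. Finance 17, 171 (2017).

[8] O. El Euch, J. Gatheral, R. Radoičić and M. Rosenbaum, arXiv:1809.02098 (2018).

[9] A. Dandapani, P. Jusselin and M. Rosenbaum, arXiv:1907.06151 (2019).

[10] G. Zumbach, Quant. Finance 10, 431 (2010).

[11] R. Rhodes and V. Vargas, Probab. Surveys 11, 315 (2014).

[12] B. Pochart and J.-P. Bouchaud, arXiv:cond-mat/0204047 (2002), Sec. 7.

[13] E. Bacry, L. Duvernet and J.-F. Muzy, J. Appl. Probab. 49, 482 (2012).

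[14] J.-F. Muzy, Phys. Rev. E 99, 042113 (2019).

[15] L. Chevillard, C. Garban, R. Rhodes and V. Vargas, Ann. Henri Poincaré 20, 3693 (2019).

[16] F. G. Schmitt and Y. Huang, arXiv:2612.23297 (2026).

[17] V. Filimonov and D. Sornette, arXiv:1008.1430 (2010).
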